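\documentclass[12pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A short proof of the rate of convergence in first-passage percolation under low moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider i.i.d.\ first-passage percolation on $\Z^d$, $d\ge2$, when the minimum of $d$ edge-weights has a finite second moment. In this setting Damron and Kubota bounded the distance from the mean passage time to the time constant, and the rate of convergence to the limit shape. We give a short proof of their results. After the edges are partitioned into unit cubes, a single entropy computation controls both tails of the passage time, and Burago's curve-cutting argument controls its mean. The proof also improves the inner bound on the shape from $t^{-1/2}(\log t)^4$ under more than $1+1/d$ moments to $t^{-1/2}(\log t)^{1/2}$ under more than one moment.
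\end{abstract}

\section{Introduction}

\subsection{The model}

Fix $d\ge2$, and give the nearest-neighbor edges of $\Z^d$ i.i.d.\ nonnegative weights $(t_e)$. A path $\gamma$ has passage time $\tau(\gamma)=\sum_{e\in\gamma}t_e$, and $\tau(x,y)$ is the infimum of $\tau(\gamma)$ over paths from $x$ to $y$. Our hypotheses are those of Damron and Kubota \cite{DK}:
\begin{itemize}
\item[\bf (A1)] The minimum $Y$ of $d$ independent copies of $t_e$ satisfies $\E Y^2<\infty$.
\item[\bf (A2)] $\P(t_e=0)$ is less than the critical probability $p_c$ of bond percolation on $\Z^d$.
\end{itemize}
Under these hypotheses $g(x):=\E\tau(0,x)$ is finite and subadditive. By \cite[(1.13) and Theorem~1.15]{Kes86}, there is a norm $\mu$ on $\R^d$, the time constant, with
\begin{equation}\label{eq:mu}
\mu(x)=\lim_{k\to\infty}\frac{g(kx)}{k}\le g(x)\qquad\text{for }x\in\Z^d.
\end{equation}
The region reached by time $t$ and the limit shape are
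\[
B(t):=\{x\in\Z^d:\tau(0,x)\le t\}+\bigl[-\tfrac12,\tfrac12\bigr]^d,
\qquad B_0:=\{y\in\R^d:\mu(y)\le1\}.
\]
We write $|x|$ for the $\ell^1$ norm and put $\varphi(r):=(r\log r)^{1/2}$. All constants are positive and depend only on $d$ and the law of $t_e$. Unnumbered constants $C$ and $c$ may change from line to line.

\subsection{Main results}

The first result concerns the mean and the second concerns the shape.

\begin{proposition}\label{prop:mean}
Under (A1) and (A2) there is a constant $C_1$ such that
\[
\mu(x)\le\E\tau(0,x)\le\mu(x)+C_1(|x|\log|x|)^{1/2}\qquad\text{for all }x\in\Z^d\text{ with }|x|\ge2.
\]
\end{proposition}

\begin{theorem}\label{thm:shape}
Under (A1) and (A2) there is a constant $C_2$ such that, almost surely, for all large $t$,
\begin{equation}\label{eq:outer}
\frac{B(t)}{t}\subset\bigl\{1+C_2t^{-1/2}(\log t)^{1/2}\bigr\}B_0 .
\end{equation}
If also $\E t_e^\alpha<\infty$ for some $\alpha>1$, then there is a constant $C_3$ such that, almost surely, for all large $t$,
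\begin{equation}\label{eq:inner}
\bigl\{1-C_3t^{-1/2}(\log t)^{1/2}\bigr\}B_0\subset\frac{B(t)}{t}.
\end{equation}
\end{theorem}

These statements contain Proposition~1.1 and Theorem~1.2 of \cite{DK}, where \eqref{eq:inner} is obtained for $\alpha>1+1/d$ and with $(\log t)^4$ in place of $(\log t)^{1/2}$. They are proved in Sections~\ref{sec:mean} and~\ref{sec:shape}. Apart from the standard facts above, we quote three classical results: the tensorization of entropy \eqref{eq:tensor}, Kesten's estimate for long paths \eqref{eq:kesten}, and the Borsuk--Ulam theorem.

\subsection{Relation to previous works}

Cox and Durrett \cite{CD} found the moment condition under which $B(t)/t$ converges to $B_0$. The first rates of convergence required an exponential moment. Kesten \cite{Kes93} and Talagrand \cite{Tal} proved concentration inequalities for $\tau(0,x)$, and Alexander \cite{Ale97} obtained the rate $t^{-1/2}\log t$ by his convex hull approximation method. Tessera \cite{Tes} later reached $t^{-1/2}(\log t)^{1/2}$ by a different geometric argument, again with an exponential moment. For heavier tails, the work preceding \cite{DK} is due to Zhang \cite{Zha} and Kubota \cite{Kub}. The proof in \cite{DK} has three parts, which compare with ours as follows.

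\emph{The lower tail.} Damron and Kubota resample overlapping boxes and bound an entropy in terms of the number of pivotal edges. They then decouple this number from the passage time, using an association inequality and the variational formula for entropy. We keep their use of the entropy method and of detours inside a block, the latter going back to \cite{CD}. Our blocks, however, partition the edge set, so (A1) leads directly to independent blocks with finite variance. We have not seen this partition used for this purpose. We also minimize only over paths of bounded length, as in \cite{Tal}. There is then nothing to decouple, and the computation is the textbook one \cite[Theorem~6.15]{BLM}.

\emph{The upper tail.} The inner bound in \cite{DK} rests on two further theorems: Zhang's concentration inequality for passage times between boxes \cite{Zha}, and Ahlberg's large deviation estimate \cite{Ahl}. We need neither. Truncating the weights at a level above the passage times between neighbors does not change the metric, and for truncated weights the same entropy computation gives the upper tail. A more elaborate rerouting around heavy edges appears in \cite{Zha}.

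\emph{The mean.} Proposition~\ref{prop:mean} is deduced in \cite{DK} from Alexander's method. We use instead Burago's doubling argument for periodic metrics \cite{Bur}, which is based on a form of the Hobby--Rice theorem \cite{HR}; see also \cite{TY}. Cooperman \cite[Section~5]{Coo} has already applied this idea to a mean passage time in a random medium, for the G equation. Section~\ref{sec:mean} takes the same route. Our only addition there is to observe that a lower tail bound and Markov's inequality are enough to carry it out.

\section{Concentration inequality}\label{sec:conc}

The following theorem supplies both tail bounds.

\begin{theorem}\label{thm:conc}
Under (A1) and (A2) there are an integer $L\ge1$ and constants $C_4,C_5,C_6$ such that, for all integers $n\ge2$ and all $x\in\Z^d$ with $|x|\le n$,
\begin{align}
\P\bigl(\tau(0,x)\le g(x)-s\bigr)&\le C_4e^{-C_5s^2/n}\qquad\text{for }s\ge0,\label{eq:lower}\\
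\P\bigl(\{\tau(0,x)\ge g(x)+C_6\varphi(n)\}\cap H_n\bigr)&\le n^{-d-1}.\label{eq:upper}
\end{align}
Here $H_n$ is the event that $\tau(u,v)\le(n/\log n)^{1/2}$ for all neighbors $u,v$ with $|u|,|v|\le Ln$.
\end{theorem}

\subsection{A partition into cubes}

By a \emph{cube} we mean the set of the $m:=d2^{d-1}$ edges of $z+\{0,1\}^d$, where $z\in\Z^d$ has all coordinates even or all coordinates odd. For $d=2$ these are the black squares of a chessboard. Every edge lies in exactly one cube. Indeed, the edge from $u$ in the positive $i$-th direction lies in $z+\{0,1\}^d$ if and only if $z_i=u_i$ and $z_j\in\{u_j-1,u_j\}$ for $j\ne i$, and the parity of $u_i$ then determines each $z_j$.

If $\gamma_1,\dots,\gamma_k$ are edge-disjoint paths with at most $\ell$ edges each, then a union bound and independence give
\begin{equation}\label{eq:disjoint}
\P\Bigl(\min_i\tau(\gamma_i)>s\Bigr)\le\bigl(\ell\,\P(t_e>s/\ell)\bigr)^k .
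\end{equation}
The endpoints of an edge $e=\{u,v\}$ are joined inside its cube by $d$ edge-disjoint paths: $e$ itself, and the other three sides of each of the $d-1$ square faces containing $e$. Let $w_e$ be the smallest of their passage times. Then
\begin{equation}\label{eq:w}
\tau(u,v)\le w_e\le t_e,
\end{equation}
and the vectors $(w_e)_{e\in Q}$ belonging to different cubes $Q$ are independent. By \eqref{eq:disjoint} we have $\P(w_e>s)\le3^d\,\P(Y>s/3)$. So (A1) implies that
\[
b:=\E w_e\qquad\text{and}\qquad\sigma^2:=\E\Bigl(\sum_{e\in Q}w_e\Bigr)^2
\]
are finite. They do not depend on $e$ or $Q$, and \eqref{eq:w} gives $g(x)\le b|x|$.

\subsection{Application of the entropy method}

For a bounded positive random variable $X$, let $\Ent X:=\E[X\log X]-\E X\log\E X$. Suppose that $X$ depends on the weights in finitely many cubes. Write $\E_Q$ and $\Ent_Q$ for the expectation and entropy over the weights in $Q$, with the others fixed. The tensorization inequality \cite[Chapter~4]{BLM} states that
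\begin{equation}\label{eq:tensor}
\Ent X\le\sum_Q\E\,\Ent_QX .
\end{equation}

\begin{lemma}\label{lem:mgf}
Let $\Gamma$ be a finite nonempty family of self-avoiding paths, each with at most $N$ edges. For $K\in(0,\infty]$ put
\[
F_K:=\min_{\gamma\in\Gamma}\sum_{e\in\gamma}(w_e\wedge K).
\]
Then, with the convention $1/\infty=0$,
\[
\log\E e^{\lambda(F_K-\E F_K)}\le2\sigma^2N\lambda^2\qquad\text{for }-\infty<\lambda\le\frac1{mK}.
\]
\end{lemma}

\begin{proof}
The case $K=\infty$ follows by letting $K\uparrow\infty$, so assume that $K<\infty$. Write $F=F_K$, and let $\gamma$ be the first minimizing path in some fixed ordering of $\Gamma$. Replace the weights in a cube $Q$ by independent copies. Let $F'$ be the new value of $F$, and let $W$ be the new value of $\sum_{e\in Q}(w_e\wedge K)$. Using $\gamma$ as a competitor for $F'$, we get
\[
\Delta:=(F'-F)_+\le W\mathbf 1_{\{\gamma\cap Q\ne\emptyset\}}.
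\]
Here $W\le mK$, $\E W^2\le\sigma^2$, and $W$ is independent of the original weights.

Jensen's inequality gives $\log\E_Qe^{\lambda F}\ge\lambda\E_QF$, so $\Ent_Qe^{\lambda F}$ is at most the covariance of $\lambda F$ and $e^{\lambda F}$ under $\E_Q$. By the symmetry between $F$ and $F'$,
\[
\E\,\Ent_Qe^{\lambda F}
\le\tfrac12\E\bigl[(\lambda F'-\lambda F)(e^{\lambda F'}-e^{\lambda F})\bigr]
=\E\bigl[e^{\lambda F}\lambda\Delta(e^{\lambda\Delta}-1)\bigr].
\]
Now $\lambda\Delta\le1$, and $r(e^r-1)\le2r^2$ for all $r\le1$. So the right side is at most $2\sigma^2\lambda^2\,\E[e^{\lambda F}\mathbf 1_{\{\gamma\cap Q\ne\emptyset\}}]$. Since $\gamma$ meets at most $N$ cubes, \eqref{eq:tensor} yields
\[
\Ent e^{\lambda F}\le2\sigma^2N\lambda^2\,\E e^{\lambda F}.
\]
We finish with Herbst's argument. The function $\psi(\lambda):=\lambda^{-1}\log\E e^{\lambda F}$ is smooth, with $\psi(0)=\E F$. The last display says that $\psi'\le2\sigma^2N$ on $(-\infty,1/(mK)]$. Hence $\lambda(\psi(\lambda)-\psi(0))\le2\sigma^2N\lambda^2$ on this interval, which is the claim.
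\end{proof}

\subsection{Proof of Theorem~\ref{thm:conc}}

Kesten \cite[Proposition~5.8]{Kes86} proved that under (A2) there are constants $a,C_7,C_8$ with the following property. If $G_N$ is the event that every self-avoiding path from $0$ with at least $N$ edges has passage time at least $aN$, then
\begin{equation}\label{eq:kesten}
\P(G_N^c)\le C_7e^{-C_8N}\qquad\text{for all }N\ge1.
\end{equation}
Fix an integer $L$ with $aL\ge b+1$, and put $N=Ln$ and $T=\tau(0,x)$. We apply Lemma~\ref{lem:mgf} to the family $\Gamma$ of all self-avoiding paths from $0$ to $x$ with at most $N$ edges, and we write $F=F_\infty$. The two inequalities in \eqref{eq:w} give, respectively,
\begin{equation}\label{eq:sandwich}
T\le F,\qquad\text{and}\qquad F\wedge aN\le T\ \text{ on }G_N.
\end{equation}

\begin{proof}[\bf Proof of \eqref{eq:lower}]
As $T\ge0$, we may assume that $s\le g(x)$. Note that $g(x)\le bn<aN$. If $G_N$ occurs and $T\le g(x)-s$, then \eqref{eq:sandwich} shows that $F\le g(x)-s\le\E F-s$. Markov's inequality and Lemma~\ref{lem:mgf} with $\lambda=-s/(4\sigma^2N)$ therefore give
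\[
\P\bigl(T\le g(x)-s\bigr)\le e^{-s^2/(8\sigma^2N)}+C_7e^{-C_8N}.
\]
This implies \eqref{eq:lower}, because $N=Ln$ and $s^2/n\le b^2N$.
\end{proof}

\begin{proof}[\bf Proof of \eqref{eq:upper}]
Let $S$ be the sum of the $w_e$ along a fixed path from $0$ to $x$ with $|x|$ edges. Then $F\le S$ and $\E S\le aN$, and $\Var S\le\sigma^2n$ because the cubes are independent. By \eqref{eq:sandwich},
\[
0\le F-T\le(S-\E S)_++aN\mathbf 1_{G_N^c},
\]
so \eqref{eq:kesten} gives
\begin{equation}\label{eq:compare}
\|F-T\|_{L^2}\le C\sqrt n .
\end{equation}
Take $K=(n/\log n)^{1/2}$. Then $\E F_K\le\E F\le g(x)+C\sqrt n$. On $H_n$ we have $\tau(u,v)\le w_e\wedge K$ for every edge $e=\{u,v\}$ of every path in $\Gamma$, and so $T\le F_K$. Finally, for $A>0$, Markov's inequality and Lemma~\ref{lem:mgf} with $\lambda=1/(mK)$ give
\[
\P\bigl(F_K\ge\E F_K+A\varphi(n)\bigr)\le n^{-A/m+2\sigma^2L/m^2}.
\]
For a large enough constant $A$ the exponent is at most $-d-1$, and \eqref{eq:upper} follows.
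\end{proof}

\begin{remark}
Theorem~2.1 of \cite{DK} states the lower tail bound without a prefactor: $\P(T\le g(x)-r|x|^{1/2})\le e^{-cr^2}$ for $x\ne0$ and $r\ge0$. We do not need this form, but it also follows. Take $n=2|x|$. For large $r$, use \eqref{eq:lower}. Letting $\lambda\uparrow0$ in Lemma~\ref{lem:mgf} gives $\Var F\le4\sigma^2N$, so $\Var T\le C|x|$ by \eqref{eq:compare}. Cantelli's inequality then bounds the probability by $(1+r^2/C)^{-1}$, which suffices for bounded $r$.
\end{remark}

\section{Proof of Proposition~\ref{prop:mean}}\label{sec:mean}

Let $D_N$ be the event that
\[
\tau(u,v)\ge g(v-u)-C_9\varphi(N)\qquad\text{for all }u,v\in\Z^d\text{ with }|u|,|v|\le N.
\]
There are at most $(3N)^{2d}$ such pairs. By \eqref{eq:lower} with $n=2N$ and translation invariance, we can fix $C_9$ so large that
\begin{equation}\label{eq:D}
\P(D_N^c)\le N^{-2}\qquad\text{for all }N\ge2.
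\end{equation}
The plan is to cut a nearly optimal path from $0$ to $2x$ into $d+1$ pieces which, after translation, almost form two paths from $0$ to $x$. The cutting lemma and its proof are those of \cite{HR,Bur}, followed by rounding to the lattice.

\begin{lemma}\label{lem:cut}
Let $x\in\Z^d$, and let $v_0,\dots,v_k$ be a lattice path from $0$ to $2x$. There are indices $0=i_0\le i_1\le\dots\le i_{d+1}=k$ and a partition of $\{1,\dots,d+1\}$ into sets $J_+$ and $J_-$ such that the increments $y_j:=v_{i_j}-v_{i_{j-1}}$ satisfy
\[
\Bigl|x-\sum_{j\in J_+}y_j\Bigr|\le2d\qquad\text{and}\qquad\Bigl|x-\sum_{j\in J_-}y_j\Bigr|\le2d .
\]
\end{lemma}

\begin{proof}
Interpolate the path linearly to a curve $v:[0,k]\to\R^d$. For $\xi$ in the Euclidean unit sphere $S^d\subset\R^{d+1}$, put $r_0=0$, $r_j=k(\xi_1^2+\dots+\xi_j^2)$, and
\[
f(\xi):=\sum_{j=1}^{d+1}\sgn(\xi_j)\bigl(v(r_j)-v(r_{j-1})\bigr).
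\]
The map $f$ is odd. It is continuous because its $j$-th term has norm at most $k\xi_j^2$. The Borsuk--Ulam theorem \cite[Theorem~2.1.1]{Mat} says that every continuous odd map $S^d\to\R^d$ has a zero. At a zero $\xi$ of $f$, let $J_+=\{j:\xi_j>0\}$ and $J_-=\{j:\xi_j\le0\}$. The sums of $v(r_j)-v(r_{j-1})$ over $J_+$ and over $J_-$ are equal and add up to $2x$, so both equal $x$. Now take $i_j=\lfloor r_j\rfloor$. Each of the $d$ interior cut points moves by at most $1$ and appears in two increments, so each sum changes by at most $2d$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:mean}]
We first show that
\begin{equation}\label{eq:doubling}
2g(x)\le g(2x)+C\varphi(|x|)\qquad\text{for }|x|\ge2.
\end{equation}
By enlarging $C$, we may assume that $|x|$ is large. Put $n=2|x|$ and $N=Ln$. Markov's inequality gives
\[
\P\bigl(\tau(0,2x)<g(2x)+1\bigr)\ge\frac1{g(2x)+1}\ge\frac1{bn+1}.
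\]
By \eqref{eq:kesten} and \eqref{eq:D}, this exceeds $\P(G_N^c\cup D_N^c)$. So we can fix a configuration in $G_N\cap D_N$ in which some self-avoiding path $\gamma$ from $0$ to $2x$ has $\tau(\gamma)<g(2x)+1$. Since $g(2x)+1\le aN$ and $G_N$ occurs, $\gamma$ has fewer than $N$ edges. The inequality defining $D_N$ thus applies to any two of its vertices.

Cut $\gamma$ as in Lemma~\ref{lem:cut}. Subadditivity gives $g(x)\le\sum_{j\in J_\pm}g(y_j)+2db$ for each choice of sign. Adding the two inequalities, we obtain
\begin{align*}
2g(x)-4db\le\sum_{j=1}^{d+1}g(y_j)
&\le\sum_{j=1}^{d+1}\tau(v_{i_{j-1}},v_{i_j})+(d+1)C_9\varphi(N)\\
&\le\tau(\gamma)+(d+1)C_9\varphi(N).
\end{align*}
As $\tau(\gamma)<g(2x)+1$, this proves \eqref{eq:doubling}.

For $|x|\ge2$ we have $\varphi(2^j|x|)\le2^{j/2}(j+1)^{1/2}\varphi(|x|)$. Therefore \eqref{eq:doubling} gives
\[
g(x)-\frac{g(2^kx)}{2^k}
=\sum_{j=0}^{k-1}\frac{2g(2^jx)-g(2^{j+1}x)}{2^{j+1}}
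\le C\varphi(|x|)\sum_{j=0}^\infty\frac{(j+1)^{1/2}}{2^{j/2}} .
\]
Let $k\to\infty$ and use \eqref{eq:mu}.
\end{proof}

\section{Proof of Theorem~\ref{thm:shape}}\label{sec:shape}

\begin{proof}[\bf Proof of \eqref{eq:outer}]
By \eqref{eq:D} and the Borel--Cantelli lemma, almost surely $D_N$ occurs for all large $N$. Taking $N=|x|$ and using $g\ge\mu$, we get
\begin{equation}\label{eq:aslower}
\tau(0,x)\ge\mu(x)-C_9\varphi(|x|)\qquad\text{for all but finitely many }x\in\Z^d.
\end{equation}
Since $\mu$ is a norm, the right side is at least $c|x|$ for large $|x|$. So for large $t$, every $x$ with $\tau(0,x)\le t$ satisfies $|x|\le Ct$, and then $\mu(x)\le t+C\varphi(t)$ by \eqref{eq:aslower}. The finitely many exceptional $x$ satisfy both bounds once $t$ is large. Adding a point of $[-\frac12,\frac12]^d$ to $x$ changes $\mu(x)$ by at most a constant, and \eqref{eq:outer} follows.
\end{proof}

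\begin{proof}[\bf Proof of \eqref{eq:inner}]
As in \cite{CD}, the endpoints of an edge $e=\{u,v\}$ are joined by $2d$ edge-disjoint paths with at most nine edges each. These are $e$ itself, the detours around the $2d-2$ unit squares containing $e$, and the detour around one $3\times2$ rectangle that has $e$ in the middle of a long side. By \eqref{eq:disjoint} and $\E t_e^\alpha<\infty$, we have $\P(\tau(u,v)>s)\le Cs^{-2d\alpha}$. Hence
\[
\P(H_n^c)\le Cn^d(n/\log n)^{-d\alpha}.
\]
Together with \eqref{eq:upper}, this gives
\[
\P\bigl(\tau(0,x)\ge g(x)+C_6\varphi(n)\text{ for some }|x|\le n\bigr)
\le\frac{3^d}{n}+\frac{C(\log n)^{d\alpha}}{n^{d(\alpha-1)}} .
\]
Because $\alpha>1$, the right side is summable along the powers of $2$. Apply the Borel--Cantelli lemma, and for each $x$ let $n$ be the least power of $2$ with $n\ge|x|$. With Proposition~\ref{prop:mean}, we find that almost surely
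\begin{equation}\label{eq:asupper}
\tau(0,x)\le\mu(x)+C\varphi(|x|)\qquad\text{for all but finitely many }x\in\Z^d.
\end{equation}
Now suppose that $\mu(y)\le t-C_3\varphi(t)$, and choose $x\in\Z^d$ with $y-x\in[-\frac12,\frac12]^d$. Then $|x|\le Ct$ and $\mu(x)\le t-C_3\varphi(t)+C$, with $C$ independent of $C_3$. If $C_3$ is a large enough constant and $t$ is large, \eqref{eq:asupper} gives $\tau(0,x)\le t$. The finitely many exceptional $x$ also have $\tau(0,x)\le t$ once $t$ is large. Thus $y\in B(t)$, which proves \eqref{eq:inner}.
\end{proof}

\end{document}
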